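\documentclass[prd,nofootinbib,eqsecnum,preprint,12pt,tightenlines,fleqn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\rhovac}{\rho_\text{vac}}
\newcommand{\Shor}{S_\text{hor}}
\newcommand{\shor}{\sigma_\text{hor}}
\newcommand{\LQCD}{\Lambda_\text{QCD}}
\newcommand{\area}{\mathcal{A}}

\begin{document}

\title{Gluonic vacuum, horizon entropy, and the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
It has been proposed that the Hubble expansion shifts the vacuum energy
density of quantum chromodynamics by $f H\LQCD^3$, leaving a cosmological
constant $k_\Lambda K_\text{QCD}^3/E_\text{Planck}^2$ with an undetermined
coefficient. In this article, the shift in de-Sitter spacetime is bounded
nonperturbatively. Strong subadditivity, applied on hyperbolic slices, gives
a two-sided area law for the horizon entropy. It follows that the shift is at
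most of order $H^2$, with an explicit constant set by the entropies of
femtometer-sized regions, and that $f=k_\Lambda=0$. No mass gap, decay of
correlations, or derivative expansion is assumed. The inputs are the standard
properties of renormalized entanglement entropy and the condition that the
entropies of these small regions stay bounded as $H\to0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Klinkhamer and Volovik~\cite{KV2009} have described the gluon condensate of
quantum chromodynamics (QCD) by $q$--theory~\cite{KV2008}, in which the
gravitating energy density of the Minkowski vacuum adjusts itself to zero.
For a de-Sitter universe with Hubble constant $H$, they argued heuristically
that
\begin{equation}
\rhovac \approx f\,H\,\LQCD^3\,,\qquad
\Lambda=k_\Lambda\,K_\text{QCD}^3/E_\text{Planck}^2\,,
\label{eq:linear-law}
\end{equation}
where $K_\text{QCD}$ is the string tension and $k_\Lambda\approx(\pi/24)f^2$.
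The second relation, of the form suggested by Zeldovich~\cite{Zeldovich1967},
follows from the first by the Friedmann equation. The coefficient $f$ was not
calculated. The observed acceleration would need $f\approx4\times10^{-3}$.

A term linear in $H$ was proposed earlier by Sch\"utzhold~\cite{Schutzhold2002}.
It has since been attributed to the Veneziano ghost~\cite{UrbanZhitnitsky2010}
and to topological sectors~\cite{Zhitnitsky2015}, and it underlies current
models of evolving dark energy~\cite{VanWaerbekeZhitnitsky2025,Lee2026}.
Holdom~\cite{Holdom2011} has argued from confinement for a power $H^p$ with
$p$ possibly close to one. The usual objection is that a covariant derivative
expansion contains only even powers of $H$ (see, e.g.,
Ref.~\cite{ShapiroSola2009}). But that objection presupposes the point at
issue, since the proposed effects are explicitly nonlocal and are said to
evade the mass gap~\cite{Holdom2011,VanWaerbekeZhitnitsky2025}.

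In this article, we determine $f$ without any assumption about long-distance
correlations. We show that
\begin{equation}
\Big|\,\rhovac(H)-\rho_0+\frac{3\sigma}{2\pi}\,H^2\Big|
\;\le\;\frac{27}{4\pi^2}\,\frac{\Delta}{\ell^2}\,H^2\,.
\label{eq:main-intro}
\end{equation}
Here, $\rho_0$ is the limit of $\rhovac$ for $H\to0$, the constant $\sigma$
renormalizes Newton's constant, and $\ell$ is a fixed length, for example
$1\,\text{fm}$. The pure number $\Delta$ measures the entanglement entropies of
regions with size of order $\ell$. Hence $f=0$, and every other power $H^p$ with
$0<p<2$ is absent as well. The derivation rests on three assumptions, listed in
Sec.~\ref{sec:Assumptions}. They are of the kind used for the entropic
irreversibility theorems~\cite{CasiniHuerta2012,CTT2017,AbateTorroba2024}, and we
do not claim to establish them from a mathematical construction of QCD.

As to terminology, $\rhovac(H)$ denotes the energy density of the Euclidean
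(Bunch--Davies) vacuum, $\langle T_{\mu\nu}\rangle=\rhovac\,g_{\mu\nu}$. This is
the equilibrium state that the late Universe is supposed to approach. The
cosmological constant $\Lambda$ is an energy density, as in Ref.~\cite{KV2009}.
Gravity is classical, and we set $\hbar=c=k_B=1$.

\section{Horizon entropy}
\label{sec:Horizon-entropy}

Let $Z(H)$ be the renormalized QCD partition function on the four-sphere of
radius $1/H$, summed over all topological sectors. As the energy-momentum
tensor is the response to a change of metric, one has
\begin{equation}
d\ln Z=-\rhovac\,dV\,,\qquad V\equiv\frac{8\pi^2}{3H^4}\,.
\label{eq:dlnZ}
\end{equation}

The horizon divides the time-symmetric slice $S^3$ of de-Sitter spacetime into
two hemispheres. The state of one hemisphere is thermal with respect to static
time, with $\beta=2\pi/H$~\cite{GibbonsHawking1977}, and its static energy is
$E=(4\pi/3)\,\rhovac/H^3$. Its entropy $\ln Z+\beta E$ is therefore
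\begin{equation}
\Shor=\ln Z+V\rhovac\,.
\label{eq:Shor}
\end{equation}
This is the entanglement entropy of the matter fields and does not include the
gravitational term $\pi/(GH^2)$. Equations \eqref{eq:dlnZ} and \eqref{eq:Shor}
give
\begin{equation}
d\Shor=V\,d\rhovac\,,
\label{eq:first-law}
\end{equation}
a relation obtained for general quantum field theories by Ben-Ami, Carmi, and
Smolkin, both thermodynamically and from Ward identities
[Eqs.~(3.15) and (3.19) of Ref.~\cite{BenAmi2015}].

Inserting the linear law \eqref{eq:linear-law} into \eqref{eq:first-law}, we find
\begin{equation}
\Shor\approx-\frac{8\pi^2}{9}\,f\,\frac{\LQCD^3}{H^3}\,.
\label{eq:volume-law}
\end{equation}
The proposed dark energy thus amounts to a \emph{negative} entropy proportional
to the \emph{volume} of the hemisphere. This is not yet a contradiction,
because renormalized entropies can be negative. What is needed is a lower bound
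on $\Shor$ that survives renormalization and grows only as the area.

\section{Hyperbolic slices}
\label{sec:Slices}

Write de-Sitter spacetime as $-X_0^2+|\mathbf{X}|^2+X_4^2=H^{-2}$, with
$\mathbf{X}\in\mathbb{R}^3$. For a fixed length $\ell$, consider the spacelike slice
\begin{equation}
X_0=\ell\cosh\chi\,,\qquad
\mathbf{X}=\ell\sinh\chi\;\mathbf{n}\,,\qquad
X_4=\sqrt{H^{-2}+\ell^2}\,,
\label{eq:slice}
\end{equation}
with $\chi\ge0$ and $\mathbf{n}\in S^2$. Its induced metric,
$\ell^2(d\chi^2+\sinh^2\!\chi\,d\Omega^2)$, is that of hyperbolic space with
curvature radius $\ell$, \emph{whatever the value of $H$}. The isometries of this
space are de-Sitter transformations. For $H\to0$, the slice becomes the
hyperboloid $t^2-|\mathbf{x}|^2=\ell^2$ of Minkowski spacetime.

Let $\mathcal{B}_R$ be the ball $\chi\le\chi_*$, whose boundary has areal radius
$R=\ell\sinh\chi_*$. On that boundary,
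\begin{equation}
X_4^2-X_0^2=H^{-2}-R^2\,.
\end{equation}
For $R<1/H$, a boost in the $(X_0,X_4)$ plane therefore carries the boundary to
the sphere $X_0=0$, $X_4=\sqrt{H^{-2}-R^2}$. The boosted ball spans this sphere
and meets the geodesic $\mathbf{X}=0$, $X_4>0$. So does the cap of angular radius
$\arcsin(HR)$ in the time-symmetric slice, and the two have the same causal
diamond as their domain of dependence. The cap tends to the hemisphere
as $R\to1/H$.

The volume of $\mathcal{B}_R$ is at most $2\pi\ell R^2$, since
$\int_0^{\chi_*}\sinh^2\!\chi\,d\chi\le\frac12\sinh^2\!\chi_*$. This is the reason
for using the slice \eqref{eq:slice}. The hemisphere contains of order
$(H\ell)^{-3}$ regions of size $\ell$, but an almost horizon-sized diamond can be
spanned by only of order $(H\ell)^{-2}$ of them.

Appendix~\ref{sec:App-A} constructs an explicit family $\mathcal{F}$ of regions in
the slice, which we call \emph{cells}. Each cell has a smooth boundary and a
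diameter of at most $12\,\ell$. In units of $\ell$, the family depends neither on
$H$ nor on $\ell$. Up to isometry, its closure is a compact set of smooth shapes.

\section{Assumptions}
\label{sec:Assumptions}

The regulated entropy of a region is the von Neumann entropy of its reduced
state. For gauge fields, it is defined in the extended Hilbert space and
includes the edge modes~\cite{Donnelly2014,DonnellyWall2015}. We write $\area(Y)$
for the area of the boundary $\partial Y$ of a region $Y$ and assume the following.
\begin{itemize}
\item[(i)] \emph{Locality of divergences.} For smooth $\partial Y$, the regulated
entropy has a finite limit $S_H(Y)$ after subtraction of the integral over
$\partial Y$ of a local density. This density is a fixed function of the local
geometry and is the same for the two sides of the surface. The entropy $S_H(Y)$
depends only on the domain of dependence of $Y$, is de-Sitter invariant, and is
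continuous under smooth deformations of $Y$.
\item[(ii)] \emph{Horizon entropy.} With matching counterterms, the entropy $S_H$
of the hemisphere is given by \eqref{eq:Shor}.
\item[(iii)] \emph{Boundedness for small regions.} For some length $\ell$, some
constant $\sigma$, and some $H_1\le1/(4\ell)$, the numbers
\begin{equation}
\Delta_H\equiv\sup_{Y\in\mathcal{F}}\big|S_H(Y)-\sigma\,\area(Y)\big|
\label{eq:Delta}
\end{equation}
are bounded by a constant $\Delta$ for $0<H\le H_1$.
\end{itemize}

Assumptions (i) and (ii) are the standard ones for entanglement entropy in
continuum field theory~\cite{BenAmi2015,Grover2011,LiuMezei2013}.
State-dependent divergences require an operator of dimension two or less; see the
classification by Marolf and Wall~\cite{MarolfWall2016}. QCD has no such
gauge-invariant operator apart from the identity.\footnote{In a theory with scalar
fields, $S_H$ must include the Wald term~\cite{Wald1993} proportional to
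$\langle\phi^2\rangle\,\area(Y)$. In a de-Sitter-invariant state this is a
multiple of the area, and the derivation below is unchanged.}

Assumption (iii) is not an area law. The cells have bounded size, so if (iii)
holds for one value of $\sigma$, it holds for all, including $\sigma=0$. The
constant $\sigma$ only serves to make $\Delta$ insensitive to finite counterterms.
By compactness, (iii) follows if $S_H(Y)$ is jointly continuous in $Y$ and $H$ down
to $H=0$. In that case, $\Delta_H$ tends to a number $\Delta_0$ that is a property of
the \emph{Minkowski} vacuum. No rate of convergence is required. In particular,
(iii) is compatible with the proposals cited above, in which local quantities
change by a relative amount $H/\LQCD\sim10^{-41}$.

\section{Area law}
\label{sec:Area-law}

Let $X$, $A$, and $C$ be disjoint regions of the slice, and let $B\subset X$.
Strong subadditivity and its equivalent form, weak monotonicity, hold for any
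state, pure or mixed~\cite{LiebRuskai1973}. For the regulated entropies, they read
\begin{equation}
S(C)-S(A\cup C)\;\le\;S(X\cup A)-S(X)\;\le\;S(A\cup B)-S(B)\,.
\label{eq:sandwich}
\end{equation}
The effect of adding $A$ to an arbitrarily large region $X$ is thus bounded on
both sides by entropies of regions that can be small. This use of the two
inequalities is familiar from lattice many-body
theory~\cite{PoulinHastings2011,ShiKatoKim2020}.

We call the change $X\to X'=X\cup A$ an \emph{elementary move} if $X$ and $X'$ have
smooth boundaries and if $B$ and $C$ can be chosen with the following properties.
The four regions $B$, $A\cup B$, $C$, and $A\cup C$ are cells, and there are two
patches of surface, $\Gamma$ and $\Gamma'$, such that
\begin{subequations}\label{eq:boundaries}
\begin{align}
\partial X&=\Gamma\cup\Sigma_X\,, & \partial X'&=\Gamma'\cup\Sigma_X\,,\\
\partial B&=\Gamma\cup\Sigma_B\,, & \partial(A\cup B)&=\Gamma'\cup\Sigma_B\,,\\
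\partial(A\cup C)&=\Gamma\cup\Sigma_C\,, & \partial C&=\Gamma'\cup\Sigma_C\,,
\end{align}
\end{subequations}
where $\Sigma_X$, $\Sigma_B$, and $\Sigma_C$ are the remaining parts of the
boundaries. In words, $A$ is a smooth bump, $B$ is a pad just inside it, and $C$
is a pad just outside it.

For any local surface integral $L$ that does not depend on the orientation,
\eqref{eq:boundaries} shows that $L$ contributes the same amount,
$L(\Gamma')-L(\Gamma)$, to all three members of \eqref{eq:sandwich}. This applies
to the subtraction in (i) and to the area. We can therefore remove the regulator,
and \eqref{eq:sandwich} holds for
\begin{equation}
\widehat S(Y)\equiv S_H(Y)-\sigma\,\area(Y)\,.
\end{equation}
The entropy of $A$ itself, which has a singular boundary, never appears. The
outer members of \eqref{eq:sandwich} involve only cells, so that
\begin{equation}
\big|\widehat S(X')-\widehat S(X)\big|\le2\Delta_H
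\label{eq:one-move}
\end{equation}
for every elementary move.

It is shown in Appendix~\ref{sec:App-A} that any ball $\mathcal{B}_R$ with
$R\ge\ell\sinh2$ is obtained from a single cell by $N$ elementary moves, with
\begin{equation}
N\le\frac{17}{e^2-1}\,\frac{R^2}{\ell^2}<2.67\,\frac{R^2}{\ell^2}\,.
\label{eq:count}
\end{equation}
Summing \eqref{eq:one-move} and using $R^2/\ell^2>13$, we obtain
\begin{equation}
\big|S_H(\mathcal{B}_R)-4\pi\sigma R^2\big|
\le(2N+1)\,\Delta_H\le6\,\Delta_H\,R^2/\ell^2\,.
\label{eq:ball}
\end{equation}

Now take $H\le1/(4\ell)$, so that $1/H>\ell\sinh2$. By (i) and
Sec.~\ref{sec:Slices}, $S_H(\mathcal{B}_R)$ equals the entropy of the cap with the
same areal radius, and this tends to $\Shor$ as $R\to1/H$. The horizon entropy per
unit area, $\shor\equiv H^2\Shor/(4\pi)$, then satisfies
\begin{equation}
\big|\shor(H)-\sigma\big|\le\frac{3}{2\pi}\,\frac{\Delta_H}{\ell^2}\,.
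\label{eq:area-law}
\end{equation}

At this point, we can compare with earlier work. Casini~\cite{Casini2004} showed
that Lorentz invariance and strong subadditivity force a finite vacuum entropy
in Minkowski spacetime to be linear in the area. Abate and
Torroba~\cite{AbateTorroba2024}, extending
Refs.~\cite{CasiniHuerta2012,CTT2017}, derived
$R\,\delta S''(R)-\delta S'(R)\le0$ in four-dimensional de-Sitter spacetime, where
$\delta S$ is the ball entropy minus that of the ultraviolet fixed point. Their
inequality limits the growth of the entropy from above and, by
\eqref{eq:volume-law}, bears only on $f<0$. The case $f>0$ needed for dark energy
requires the \emph{lower} bound in \eqref{eq:area-law}. To our knowledge, that
bound and its consequence for $\rhovac$ are new.

\section{Equation for $\boldsymbol{\rhovac}$}
\label{sec:Equation-for-rho}

Introduce the free-energy density $u\equiv-(\ln Z)/V$. Equations \eqref{eq:dlnZ}
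and \eqref{eq:Shor} give $\rhovac=u+\Shor/V$ and $du/dV=\Shor/V^2$. With
$dV/dH=-4V/H$, these become
\begin{equation}
\rhovac=u+\frac{3}{2\pi}\,\shor\,H^2\,,\qquad
\frac{du}{dH}=-\frac{6}{\pi}\,\shor\,H\,.
\label{eq:rho-u}
\end{equation}
For $0<H'<H$, we have then the exact relation
\begin{equation}
\rhovac(H)-\rhovac(H')
=\frac{3}{2\pi}\Big[\shor(H)\,H^2-\shor(H')\,H'^{\,2}\Big]
-\frac{6}{\pi}\int_{H'}^{H}\!dh\;h\,\shor(h)\,.
\label{eq:exact}
\end{equation}
The constant part $\sigma$ of $\shor$ contributes
$-(3\sigma/2\pi)(H^2-H'^{\,2})$. If $|\shor-\sigma|\le\eta$ on $[H',H]$, the rest is
at most
\begin{equation}
\frac{3\eta}{2\pi}\big(H^2+H'^{\,2}\big)+\frac{3\eta}{\pi}\big(H^2-H'^{\,2}\big)
\le\frac{9\eta}{2\pi}\,H^2
\label{eq:eta}
\end{equation}
in modulus. Taking $\eta$ from \eqref{eq:area-law}, we find
\begin{equation}
\Big|\,\rhovac(H)-\rhovac(H')+\frac{3\sigma}{2\pi}\big(H^2-H'^{\,2}\big)\Big|
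\le\frac{27}{4\pi^2}\,\frac{H^2}{\ell^2}\,\sup_{H'\le h\le H}\Delta_h\,.
\label{eq:two-point}
\end{equation}

So far, only (i) and (ii) have been used. With (iii), the Cauchy criterion shows
that $\rho_0\equiv\lim_{H\to0}\rhovac(H)$ exists. Letting $H'\to0$ gives the main
result of this article:
\begin{equation}
\Big|\,\rhovac(H)-\rho_0+\frac{3\sigma}{2\pi}\,H^2\Big|
\le\frac{27}{4\pi^2}\,\frac{\Delta}{\ell^2}\,H^2
\qquad\text{for}\quad0<H\le H_1\,.
\label{eq:main}
\end{equation}
In particular,
\begin{equation}
f\equiv\lim_{H\to0}\frac{\rhovac(H)-\rho_0}{H\,\LQCD^3}=0\,.
\label{eq:f-zero}
\end{equation}
In the one-loop parametrization $\rhovac=\epsilon_0-b_1\,q$ of
Ref.~\cite{KV2009}, the gluon condensate $q$ and its chemical potential are shifted
by $\text{O}(H^2)$, not by $\text{O}(H)$.

The conclusion tolerates considerable departures from the assumptions. First,
set $H'=H/2$ in \eqref{eq:two-point}. A leading correction $H^p$ with $0<p<2$
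would require $\sup_{H/2\le h\le H}\Delta_h$ to grow at least as $H^{p-2}$. For
\eqref{eq:f-zero}, it is thus enough that $H\Delta_H\to0$. Second, suppose that the
two sides of \eqref{eq:Shor} differ by a term bounded by $c$ times the horizon
area, as might be feared from the contact term of gauge fields~\cite{Kabat1995}.
This replaces $\eta$ by $\eta+c$ in \eqref{eq:eta} and leaves \eqref{eq:f-zero} intact.

The coefficient of $H^2$ can be identified if somewhat more is known about flat
spacetime. Suppose that $\Delta_H\to\Delta_0(\ell)$ as $H\to0$ for each fixed
$\ell$, and that the Minkowski vacuum obeys an area law with coefficient
$\sigma_\infty$, in the sense that $\Delta_0(\ell)/\ell^2\to0$ as $\ell\to\infty$ for
$\sigma=\sigma_\infty$. Such an area law is expected both for gapped theories and
for theories with a conformal infrared limit~\cite{Grover2011,LiuMezei2013}.
Dividing \eqref{eq:main} by $H^2$ and letting first $H\to0$ and then
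$\ell\to\infty$, we get
\begin{equation}
\rhovac(H)=\rho_0-\frac{3\sigma_\infty}{2\pi}\,H^2+\text{o}\big(H^2\big)\,.
\label{eq:asymptotic}
\end{equation}
The relation between the area coefficient and the induced Newton constant is due to
Susskind and Uglum~\cite{SusskindUglum1994}; see also Ref.~\cite{CMT2015}. Equation
\eqref{eq:asymptotic} adds that nothing else survives at this order, although the
horizon, unlike the cells, is never small compared to the curvature radius.

\section{Examples}
\label{sec:Examples}

A free minimally coupled scalar of mass $m$ provides a check of sign and
normalization. The logarithmic part of its area coefficient is
$\sigma_\infty=(m^2/48\pi)\ln m^2$~\cite{HertzbergWilczek2011}. According to
\eqref{eq:asymptotic}, $\rhovac$ must contain $-(m^2H^2/32\pi^2)\ln m^2$. This agrees
with the term $m^2(m^2-2H^2)\ln m^2/(64\pi^2)$ in the known
result~\cite{BunchDavies1978}.

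The next two examples are tree-level illustrations and play no part in the
derivation. A scalar with the tuned potential $\lambda\phi^4-\kappa H^2\phi$, where
the second term is a coupling to the Ricci scalar, has
$\rhovac-\rho_0\propto H^{8/3}$. Here $\phi\to0$ as $H\to0$ and \eqref{eq:main} is
respected, although there is no expansion in powers of the curvature. The bound
is therefore not a statement about analyticity.

Assumption (iii) cannot be dropped. For the runaway potential
$M^6/\phi^2+6\xi H^2\phi^2$ with $\xi>0$, the minimum gives
\begin{equation}
\phi^2=\frac{M^3}{\sqrt{6\xi}\,H}\,,\qquad
u=2\sqrt{6\xi}\,M^3H\,,\qquad
\rhovac=\frac{3}{2}\sqrt{6\xi}\,M^3H\,.
\end{equation}
This is a linear law, and \eqref{eq:rho-u} gives
$\shor=-(\pi/3)\sqrt{6\xi}\,M^3/H$. The latter equals the Wald entropy per unit
area, $-2\pi\xi\phi^2$, which is carried by every surface, however small. Hence
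$\Delta_H$ grows as $1/H$, exactly the minimal rate required by
\eqref{eq:two-point}. The price of the linear term is that this theory has no
Minkowski vacuum. The same runaway occurs in Klinkhamer's scalar-tensor form of
the $|R|^{1/2}$ gravity model~\cite{Klinkhamer2010}, with $R$ here the Ricci scalar.

\section{$\boldsymbol{\Lambda}$ from the de-Sitter gluonic vacuum}
\label{sec:Lambda}

Let $G$ be the constant in the Einstein--Hilbert action, in the renormalization
scheme used for $Z$. Local curvature-squared terms have an $H$--independent
action on the four-sphere and do not contribute to the field equation. A
self-consistent de-Sitter universe then obeys $3H^2/(8\pi G)=\rhovac(H)$. Define
\begin{equation}
\frac{1}{4G_\text{N}}\equiv\frac{1}{4G}+\sigma\,,\qquad
\Lambda\equiv\frac{3H^2}{8\pi G_\text{N}}\,.
\end{equation}
The combination $G_\text{N}>0$ is unaffected by finite counterterms, and for
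$\sigma=\sigma_\infty$ it is the long-distance Newton constant. In terms of these
quantities, \eqref{eq:main} reads
\begin{equation}
|\Lambda-\rho_0|\le\varepsilon\,\Lambda\,,\qquad
\varepsilon\equiv\frac{18}{\pi}\,\frac{G_\text{N}\,\Delta}{\ell^2}
\approx1.5\times10^{-39}\;\Delta\,\Big(\frac{1\,\text{fm}}{\ell}\Big)^2 .
\label{eq:Lambda-bound}
\end{equation}
The response of the QCD vacuum to the expansion supplies at most the fraction
$\varepsilon$ of the cosmological constant.

For a self-sustained vacuum~\cite{KV2009,KV2008}, one has $\rho_0=0$. If
$\varepsilon<1$, then \eqref{eq:Lambda-bound} admits no de-Sitter solution with
$0<H\le H_1$, and the coefficient left open in \eqref{eq:linear-law} is
\begin{equation}
k_\Lambda=0\,.
\label{eq:k-zero}
\end{equation}
We have not calculated $\Delta$. But for $\ell=1\,\text{fm}$ it is a dimensionless
property of QCD at the hadronic scale, and \eqref{eq:k-zero} could only be
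avoided if $\Delta$ exceeded $6\times10^{38}$.

Reference~\cite{KV2009} defines $\Lambda$ as a late-time limit, so we should
explain why the Euclidean vacuum $|0\rangle$ is the relevant state. Borchers and
Buchholz~\cite{BorchersBuchholz1999} have shown that a primary de-Sitter vacuum has
the Reeh--Schlieder property and is weakly mixing. The vectors
$|\psi\rangle=W|0\rangle$, with $W$ a bounded operator in the opposite static patch,
are therefore dense. If $O$ is the smeared energy density near the observer and
$U(t)$ is the static time translation, locality gives
\begin{equation}
\langle\psi|O(t)|\psi\rangle=\langle0|W^\dagger W\,U(t)\,O|0\rangle\,.
\end{equation}
By weak mixing, the long-time average of this expression is
$\langle\psi|\psi\rangle\,\langle0|O|0\rangle$. For this dense set of states on a
de-Sitter background, a late-time limit of the energy density can only be
$\rhovac(H)$.

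\section{Other proposals and remaining problems}
\label{sec:Other-proposals}

The derivation makes no reference to a particular infrared mechanism. Under the
assumptions of Sec.~\ref{sec:Assumptions}, it therefore also settles the following
points.
\begin{itemize}
\item[(a)] Whatever the infrared behavior of the Coulomb-gauge gluon propagator or
color potential~\cite{KV2009,Holdom2011}, contributions $H^p\LQCD^{4-p}$ with
$0<p<2$ must cancel in the gauge-invariant total.
\item[(b)] Topological sectors are already included in $Z$ and in the reduced
states. The de-Sitter limit $\rhovac-\rho_0=c_H\LQCD^3H$ assumed in
Refs.~\cite{VanWaerbekeZhitnitsky2025,Lee2026} holds only with $c_H=0$. This is
independent of how the effect is switched on at earlier times.
\item[(c)] A term proportional to the square root of the Ricci
scalar~\cite{KV2009,Klinkhamer2010} would make $u$ linear in $H$. By
\eqref{eq:rho-u} and \eqref{eq:area-law}, QCD does not induce it.
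\end{itemize}

Several questions lie outside our argument. It says nothing about the value of
$\rho_0$, which may contain $H$--independent gravitational corrections of the
Zeldovich form, or about the mechanism that makes $\rho_0$ small. It does not
bound the energy of metastable states or of transients far from de-Sitter
spacetime. Finally, it uses de-Sitter invariance in an essential way. It does not
address the calculation of Ref.~\cite{Zhitnitsky2015} on the product of a circle
and hyperbolic space, but only shows that a linear term found there cannot be
carried over to de-Sitter spacetime.

\section{Conclusion}
\label{sec:Conclusion}

In this article, we have replaced the heuristic estimate \eqref{eq:linear-law} by
the nonperturbative bound \eqref{eq:main}. The dependence of the vacuum energy
density on $H$ is fixed by the horizon entropy, and strong subadditivity on
hyperbolic slices ties the horizon entropy per unit area to the entropies of
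small regions. Correlations at the Hubble scale, however strong, cannot undo
this relation.

Given the standard properties of entanglement entropy and a regular flat limit
at hadronic distances, the coefficients $f$ and $k_\Lambda$ vanish. The closeness
of $\LQCD^6/E_\text{Planck}^2$ to the observed dark-energy density is then not
explained by the equilibrium response of the gluonic vacuum to the expansion.

\appendix

\section{Growing a hyperbolic ball}
\label{sec:App-A}

In this appendix, we construct the cells and the elementary moves and derive
\eqref{eq:count}. Lengths are in units of $\ell$.

Two auxiliary objects are fixed once and for all. The first is a smooth function
$\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The
second is a convex body $P\subset\mathbb{R}^2\times\mathbb{R}$ with smooth boundary
and
\begin{equation}
\{|y|\le3\}\times[0,1]\;\subset\;P\;\subset\;\{|y|\le4\}\times[0,1]\,,
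\label{eq:pad}
\end{equation}
that is, a flat disk with a rounded rim.

Consider first the growth of the ball $\chi\le s$ to the ball $\chi\le s+1$, for
$s\ge2$. The sphere $\chi=s$ is round, with radius $r=\sinh s>3$. Choose on it a
maximal set of points $\mathbf{n}_1,\dots,\mathbf{n}_{N_s}$ whose mutual distances,
measured along the sphere, are at least $1$. By maximality, the disks of radius
$1$ around these points cover the sphere. The open disks of radius $1/2$ are
disjoint, and each has area $4\pi r^2\sin^2[1/(4r)]$. Hence
\begin{equation}
N_s\le\frac{1}{\sin^2[1/(4r)]}\le17\sinh^2\!s\,.
\label{eq:Ns}
\end{equation}
The same area comparison, using $\sin^2(5x)\le25\sin^2x$, shows that at most $25$
of the points lie within distance $2$ of any given point.

For $j=0,\dots,N_s$, define
\begin{equation}
h_j(\mathbf{n})\equiv1-\prod_{i\le j}
\Big[1-\varphi\big(\text{dist}(\mathbf{n},\mathbf{n}_i)\big)\Big]\,,\qquad
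X_j\equiv\big\{\chi\le s+h_j(\mathbf{n})\big\}\,.
\end{equation}
The functions $h_j$ are smooth and satisfy $0=h_0\le h_1\le\dots\le h_{N_s}=1$,
where the last equality follows from the covering property. The regions $X_j$
thus interpolate between the two balls. Moreover, $h_j=h_{j-1}$ at distances of
$2$ or more from $\mathbf{n}_j$. At most $25$ factors in the product differ from $1$
at any point, so each derivative of $h_j$ is bounded independently of $s$ and $j$.

Let $y\in\mathbb{R}^2$ be normal coordinates on the sphere around $\mathbf{n}_j$.
They are regular for $|y|\le4$, because $\pi r>4$. Put
\begin{subequations}\label{eq:ABC}
\begin{align}
A_j&\equiv X_j\setminus X_{j-1}\,,\\
B_j&\equiv\big\{(y,\chi):\;\big(y,\;s+h_{j-1}(y)-\chi\big)\in P\big\}\,,\\
C_j&\equiv\big\{(y,\chi):\;\big(y,\;\chi-s-h_j(y)\big)\in P\big\}\,.
\end{align}
\end{subequations}
By \eqref{eq:pad}, $B_j$ lies inside $X_{j-1}$ and $C_j$ lies outside $X_j$, apart
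from shared boundaries. Over the disk $|y|\le3$, the four small regions are given by
\begin{subequations}
\begin{align}
B_j:&\quad h_{j-1}-1\le\chi-s\le h_{j-1}\,, &
A_j\cup B_j:&\quad h_{j-1}-1\le\chi-s\le h_j\,,\\
C_j:&\quad h_j\le\chi-s\le h_j+1\,, &
A_j\cup C_j:&\quad h_{j-1}\le\chi-s\le h_j+1\,.
\end{align}
\end{subequations}
The bump $A_j$ is confined to $|y|\le2$ and does not touch the rims. All four
regions therefore have smooth boundaries. The relations \eqref{eq:boundaries} hold
with $X=X_{j-1}$ and $X'=X_j$, where $\Gamma$ and $\Gamma'$ are the graphs of
$s+h_{j-1}$ and $s+h_j$ over $|y|\le2$.

Fix one choice of points for each $s$. The family $\mathcal{F}$ consists of the
regions $B_j$, $A_j\cup B_j$, $C_j$, and $A_j\cup C_j$ for all $s\ge2$ and all $j$,
together with the balls of radius between $2$ and $3$. With this definition, each
step $X_{j-1}\to X_j$ is an elementary move.

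The regions built from \eqref{eq:ABC} lie in the box $|y|\le4$,
$-1\le\chi-s\le2$. Every point of this box is within distance $2+4$ of the point
$(y,\chi)=(0,s)$, so all cells have diameter at most $12$. The metric in the box is
\begin{equation}
d\chi^2+\Big(\frac{\sinh\chi}{\sinh s}\Big)^2g_r(y)\,,
\end{equation}
where $g_r$ is the round metric of radius $r$ in normal coordinates. It depends
smoothly on $s$ and converges with all derivatives to
$d\chi^2+e^{2(\chi-s)}\,dy^2$ as $s\to\infty$. Together with the bounds on the
derivatives of $h_j$ and the Arzel\`a--Ascoli theorem, this shows that the closure
of $\mathcal{F}$ is, up to isometry, a compact set of smooth regions.

Finally, take a ball of radius $\chi_*\ge2$, and let $n\ge0$ be the integer with
$2\le\chi_*-n<3$. The ball of radius $\chi_*-n$ is a cell. Apply the above
construction with $s=\chi_*-k$ for $k=n,n-1,\dots,1$. From \eqref{eq:Ns} and
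$\sinh(\chi_*-k)\le e^{-k}\sinh\chi_*$, the total number of moves is
\begin{equation}
N\le17\sinh^2\!\chi_*\sum_{k=1}^{\infty}e^{-2k}
=\frac{17}{e^2-1}\,\sinh^2\!\chi_*\,,
\end{equation}
which is \eqref{eq:count}.

\end{document}
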